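\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Or}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rm}{\mathrm{Rm}}

\title[Simple Lyapunov spectrum for geodesic flows]{Simple Lyapunov spectrum for
quarter-pinched geodesic flows, without rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a generic strictly quarter-pinched metric of negative
curvature has simple Lyapunov spectrum for all H\"older equilibrium states, a result
of Mitsutani. A lemma on products of matrices replaces the rotation numbers of the
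original proof. The set of metrics obtained is $C^k$-dense. In odd dimensions it is
$C^2$-open, as in the original statement. In even dimensions $\geq4$ we prove
$C^2$-openness only under a $C^3$ bound.
\end{abstract}

\maketitle

\section{Introduction}

When every Lyapunov exponent of an invariant measure has multiplicity one, the
Oseledets splitting consists of lines. For cocycles over a shift, Bonatti and Viana
\cite{bv} and then Avila and Viana \cite{av} deduced this property from two
conditions: \emph{pinching} at a periodic point and \emph{twisting} along a
homoclinic orbit. Mitsutani \cite{m} showed that both can be arranged for a
quarter-pinched geodesic flow by perturbing the metric. Our purpose is to do this
more simply.

Let $M$ be a closed connected manifold. For $3\le k\le\infty$, let $\G^k$ be the set
of $C^k$ metrics on $M$ whose sectional curvatures satisfy $1\le -K<4$. We call a
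metric \emph{simple} if, for the equilibrium state of every H\"older potential, all
Lyapunov exponents of its geodesic flow have multiplicity one.

\begin{theorem}[All dimensions]\label{all}
There is a $C^k$-dense set of simple metrics in $\G^k$ which meets every
$C^3$-bounded subset of $\G^k$ in a relatively $C^2$-open set. In particular, it is
$C^3$-open.
\end{theorem}

\begin{theorem}[Odd dimensions]\label{odd}
If $\dim M$ is odd, there is a $C^2$-open and $C^k$-dense set of simple metrics in
$\G^k$.
\end{theorem}

The main theorem of \cite{m}, Theorem 1.1 there, asserts the conclusion of Theorem
\ref{odd} in every dimension. For surfaces this is trivial. \emph{In even dimensions
$\ge4$ we fall short of that statement in one respect: our $C^2$-openness requires a
$C^3$ bound.} The reason is that twisting is a condition on holonomies, and these are
infinite products whose convergence is controlled by the derivative of the curvature.
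The proof in \cite{m} treats the density of twisting. We found no argument there for
its $C^2$-openness, and we have not been able to supply one in general. In odd
dimensions we avoid the problem by deducing twisting from an open condition on
eigenvalues.

The long step in \cite{m} is the removal of complex eigenvalues. Following
\cite{bv,gourm}, it tracks rotation numbers along a path of metrics, one conjugate
pair at a time. For this one has to extend a dominated splitting, trivialize its
plane bundles, and bound the variation of the periods of shadowing orbits. Here none
of that is needed. For a fixed metric, the closed geodesic of $\gamma^m\delta\in
\pi_1M$ has return map $\psi_mA^m$, where $A$ is the return map of $\gamma$ and
$\psi_m$ converges. This is the chain rule on the sphere at infinity. If $A$ and
$\lim\psi_m$ are generic, a suitable choice of $m$ makes all eigenvalues real at
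once. As in \cite{m}, we use the criterion of \cite{av}, Markov families, and the
perturbation theorem of Klingenberg and Takens \cite{kt}.

The ideas have precedents. Composing a high power with a transition map is the device
of Bonatti, D\'iaz and Pujals \cite{bdp} in the $C^1$ topology, and it is familiar
from the construction of $\R$-regular elements in Zariski dense groups \cite{prasad}.
Gourmelon \cite{gourm} records a folklore proof of pinching for diffeomorphisms by
Sternberg linearization; here holonomies take the place of a linearization. The
passage from holonomies to the sphere at infinity appears in work of Butler
\cite{butler}. The proof of Theorem \ref{odd} combines a spanning argument in the
spirit of \cite{bg} with Zimmer's algebraic hull \cite{zimmer} and the topological
idea of Brin and Gromov for frame flows \cite{brgr}.

\subsection{Outline}
Section \ref{prel} states the quoted results and constructs the holonomies. Section
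\ref{pt} produces pinching and twisting. Theorems \ref{all} and \ref{odd} are proved
in Sections \ref{pfall} and \ref{pfodd}. Throughout, $\dim M=n+1$ with $n\ge2$.

\section{Preliminaries}\label{prel}

\subsection{The simplicity criterion}
Let $(\Sigma,\sigma)$ be a transitive subshift of finite type. Let
$F:\Sigma\to\GL(n,\R)$ be continuous, and write $F^j$ for the cocycle it generates.
Assume that $F^j(y)^{-1}F^j(x)$ converges uniformly to a limit $H^s_{x,y}$ as
$j\to+\infty$ for $y\in W^s_{loc}(x)$, and to a limit $H^u_{x,y}$ as $j\to-\infty$
for $y\in W^u_{loc}(x)$.

\begin{theorem}[Avila--Viana]\label{AV}
Let $p$ have period $q$, and let $z\in W^u_{loc}(p)$ satisfy
$\sigma^lz\in W^s_{loc}(p)$ for some $l\ge1$. Suppose that the eigenvalues of
$F^q(p)$ have distinct moduli and that, in an eigenbasis, all minors of
$H^s_{\sigma^lz,p}F^l(z)H^u_{p,z}$ are nonzero. Then $F$ has simple Lyapunov spectrum
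for the equilibrium state of every H\"older potential on $\Sigma$.
\end{theorem}

This is \cite[Theorem A]{av}, which is stated for the full shift on countably many
symbols. As in \cite[Appendix A]{av}, one applies it to the first return map to a
cylinder, here one that contains $p$ and no other point of its orbit.

\subsection{Geodesic flows}
Let $g\in\G^3$, and choose $\kappa<2$ with $1\le-K\le\kappa^2$. The geodesic flow
$\varphi^t$ on the sphere bundle $SM$ is a transitive Anosov flow. We write $E^s,E^u$
for its strong bundles and $W^s,W^u$ for their leaves. Projection to $M$ identifies
$E^u_v$ with $N_v=v^\perp$, and turns $D\varphi^t|_{E^u}$ into a cocycle
$\Phi^t_v:N_v\to N_{\varphi^tv}$. In a parallel orthonormal frame along the geodesic
of $v$,
\begin{equation}\label{riccati}
\dot\Phi_v=U_v\Phi_v,\qquad \dot U_v+U_v^2+J_v=0,\qquad \Id\le U_v\le\kappa\,\Id,
\end{equation}
where $J_v(t)$ is the Jacobi operator and $U_v(t)$ is symmetric. The exponents of
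$\Phi$ are positive. The invariant symplectic form puts $E^s$ in duality with $E^u$,
so the remaining exponents of the flow are their negatives and a single zero. It is
therefore enough to prove simplicity for $\Phi$.

Let $\G^\circ$ be the set of $C^\infty$ metrics with $1<-K<4$. It is open among
smooth metrics. It is also dense in $\G^k$: multiply a metric by a constant slightly
less than $1$, then smooth it. We perturb within $\G^\circ$, using the case of
$1$-jets of \cite[Theorem 2]{kt}, with the support given by its construction.

\begin{theorem}[Klingenberg--Takens]\label{KT}
Let $c:[t_0,t_1]\to M$ be a short embedded unit-speed geodesic arc of a smooth metric
$g$, with linear Poincar\'e map $P$. Let $Q$ be an open dense set of linear symplectic
maps with the same source and target as $P$, and let $O\supset c((t_0,t_1))$ be open.
Then there are smooth metrics $g'$ arbitrarily $C^\infty$-close to $g$, with $g'-g$
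supported in $O$, for which $c$ is a unit-speed geodesic with linear Poincar\'e map
$P'\in Q$.
\end{theorem}

Since $P'$ is close to $P$, it suffices that $Q$ be open and dense near $P$.

\subsection{Markov families}\label{markov}
We use the following facts from \cite{bowen,br}. The flow has a Markov family, made
of finitely many rectangles inside small transverse discs. It gives a transitive
subshift of finite type $\Sigma$, a H\"older map $\chi$ from $\Sigma$ to the
rectangles, and a H\"older return time $f>0$ with
$\chi(\sigma x)=\varphi^{f(x)}\chi(x)$. The map $\chi$ sends local stable and unstable
sets into local weak stable and unstable leaves. Every orbit has a code, which is
unique up to shift if the orbit misses the boundaries of the rectangles. Every
H\"older equilibrium state of the flow is the image of the suspension of a H\"older
equilibrium state on $\Sigma$. Finally, flowing the stable boundaries forward and the
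unstable boundaries backward for a bounded time gives closed nowhere dense sets
$\Delta^s$ and $\Delta^u$, which are forward and backward invariant respectively.

Call a closed orbit \emph{regular} if it misses the boundaries of the rectangles of
some Markov family.

\begin{lemma}\label{regular}
Regular closed orbits exist. A closed orbit that passes sufficiently close to a given
regular one is regular. Regularity persists under $C^2$-small changes of the metric.
\end{lemma}

\begin{proof}
By invariance, a closed orbit that meets a boundary is contained in
$\Delta=\Delta^s\cup\Delta^u$. One that does not is disjoint from $\Delta$. Since
$\Delta$ is a proper closed set and closed orbits are dense, the first two claims
follow. For a nearby metric, structural stability gives an orbit equivalence close to
the identity. Apply it to the rectangles and slide their images along the new flow
into the original discs. This gives a Markov family whose boundaries miss the
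continuation of the orbit.
\end{proof}

\subsection{Holonomies and the sphere at infinity}
Let $X$ be the universal cover of $M$, let $B\cong S^n$ be its sphere at infinity, and
let $\Gamma=\pi_1M$. For $v\in SX$, write $v^\pm\in B$ for the endpoints of its
geodesic. Let $I_{v,w}:N_v\to N_w$ be parallel transport along the segment joining the
foot points, followed by orthogonal projection. The next lemma is standard (compare
\cite{ks}). We prove it because we need to know what the constant depends on.

\begin{lemma}\label{hol}
For $w\in W^s(v)$ the limit
\[
h^s_{v,w}=\lim_{t\to+\infty}(\Phi^t_w)^{-1}\,I_{\varphi^tv,\varphi^tw}\,\Phi^t_v
\]
exists, with error at most $Ce^{-(2-\kappa)|t|}$. Here $C$ depends only on $\kappa$
and on bounds for $\|\nabla\Rm\|$ and for the distance between the foot points.
Changing $I$ by $O(e^{-|t|})$ changes only $C$. The same holds for $w\in W^u(v)$ as
$t\to-\infty$, with a limit $h^u_{v,w}$.
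\end{lemma}

\begin{proof}
The two orbits are $O(e^{-|t|})$-close at time $t$, and the strip between the
geodesics beyond that time has area $O(e^{-|t|})$. As the curvature is bounded, there
are parallel orthonormal frames in which
$I_{\varphi^tv,\varphi^tw}=\Id+O(e^{-|t|})$. In these frames $J_v-J_w=O(e^{-|t|})$, by
the bound on $\nabla\Rm$. By \eqref{riccati}, the bounded matrix $Y=U_v-U_w$ satisfies
$\dot Y=-U_vY-YU_w-(J_v-J_w)$. In the Hilbert--Schmidt norm this gives
$\frac d{dt}|Y|\le-2|Y|+O(e^{-|t|})$. Integrating from $0$ in the stable case and from
$-\infty$ in the unstable case, we get $Y=O(e^{-|t|})$. All claims now follow from
\[
\frac d{dt}\big((\Phi_w^t)^{-1}\Phi_v^t\big)=(\Phi_w^t)^{-1}Y\Phi_v^t,
\qquad \|(\Phi^t_w)^{-1}\|\,\|\Phi^t_v\|\le e^{(\kappa-1)|t|}.\qedhere
\]
\end{proof}

It follows that the holonomies are continuous, commute with $\Phi^t$ and $\Gamma$, and
satisfy $h_{w,w'}h_{v,w}=h_{v,w'}$. The rule $h_{v,\varphi^tw}=\Phi^t_wh_{v,w}$ extends
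$h^s$ to all pairs with $v^+=w^+$, and $h^u$ to all pairs with $v^-=w^-$.

For $x\in B$, use $h^s$ to identify all the spaces $N_v$ with $v^+=x$, and call the
result $T_x$. This defines a continuous vector bundle $T\to B$ on which $\Gamma$ acts.
Restricting to the unit vectors at one point of $X$ shows that $T$ is isomorphic to
the tangent bundle of $S^n$.

Recall that $\Gamma$ acts minimally on $B$, and that each $\gamma\ne1$ has north--south
dynamics, with attracting point $\gamma^+$ and repelling point $\gamma^-$. No element
of $\Gamma$ takes $\gamma^+$ to $\gamma^-$. If $\gamma$ is primitive, the stabilizer of
either point is $\langle\gamma\rangle$.

Fix $\gamma\neq1$ and a vector $v_0$ with $v_0^\pm=\gamma^\pm$, so that
$\gamma v_0=\varphi^\ell v_0$ for some $\ell>0$. Let $\Or_\gamma\subset SM$ be the
corresponding closed orbit. Put $V=N_{v_0}$, and let
$A_\gamma=\gamma^{-1}\Phi^\ell_{v_0}\in\GL(V)$ be the return map. Thus $\gamma$ acts on
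$T_{\gamma^+}\cong V$ by $A_\gamma^{-1}$.

The maps $h^u_{v_0,w}:V\to N_w\cong T_{w^+}$, for $w^-=\gamma^-$, trivialize $T$ over
$B_\gamma=B\setminus\{\gamma^-\}$. For $\delta\in\Gamma$ and $x,\delta x\in B_\gamma$,
let $\delta'(x)\in\GL(V)$ represent $\delta:T_x\to T_{\delta x}$ in this
trivialization. It is continuous in $x$, and
\begin{equation}\label{chain}
(\eta\delta)'(x)=\eta'(\delta x)\,\delta'(x),\qquad
\gamma'(x)=A_\gamma^{-1}\quad\text{for all }x\in B_\gamma.
\end{equation}
The second identity holds because $\gamma$ fixes $\gamma^-$ and commutes with $h^u$, so
that it maps constant sections to constant sections. Finally, set
\begin{equation}\label{psi}
\psi_\delta=\delta'(\gamma^+)^{-1}=\delta^{-1}\,h^s_{w,\delta v_0}\,h^u_{v_0,w},
\qquad\text{where } w^-=\gamma^-,\ w^+=\delta\gamma^+.
\end{equation}
If $\gamma$ is primitive and $\delta\notin\langle\gamma\rangle$, the orbit of $w$
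projects to a nonperiodic orbit homoclinic to $\Or_\gamma$, and $\psi_\delta$ is its
transition map. Another choice of $v_0$ conjugates $A_\gamma$ and all the $\psi_\delta$
simultaneously.

\section{Pinching and Twisting}\label{pt}

We say that $\gamma$ is \emph{pinching} if the eigenvalues of $A_\gamma$ have distinct
moduli; they are then real. We say that $\delta$ \emph{twists} $\gamma$ if moreover all
minors of $\psi_\delta$ in an eigenbasis of $A_\gamma$ are nonzero. As $n\ge2$, this
forces $\delta\notin\langle\gamma\rangle$. We first describe how the two matrices depend
on the metric.

\begin{lemma}\label{cont}
Fix $\gamma$ and $\delta$. Locally and in suitable bases, $A_\gamma$ is a continuous
function of $g\in\G^3$ for the $C^2$ topology. The same is true of $\psi_\delta$ on
$C^3$-bounded sets.
\end{lemma}

\begin{proof}
Metrics that are $C^2$-close have $C^1$-close flows. By the stable manifold theorem, we
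may choose $v_0$, $\ell$, a vector $w\in W^u(v_0)$ and a time $a$ with
$\varphi^aw\in W^s(\delta v_0)$ continuously in $g$. The bundle $E^u$ is also continuous
in $g$, hence so is $\Phi^t$ for bounded $t$. This proves the first claim. For the
second, write $\psi_\delta=\delta^{-1}h^s_{\varphi^aw,\delta v_0}\Phi^a_wh^u_{v_0,w}$. On
a $C^3$-bounded set, Lemma \ref{hol} expresses both holonomies as locally uniform limits
of continuous functions of $g$.
\end{proof}

\begin{lemma}\label{pert}
Let $g\in\G^\circ$ and let $\gamma$ be primitive. Each of the following can be achieved
by an arbitrarily $C^\infty$-small perturbation of $g$.
\begin{enumerate}
\item[(a)] $A_\gamma$ lies in a given countable intersection of open, dense,
conjugation-invariant subsets of $\GL(n,\R)$.
\item[(b)] For a given $\delta\notin\langle\gamma\rangle$, the map $\psi_\delta$ lies in
a given open dense subset of $\GL(V)$, and the metric is unchanged near the closed
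geodesic of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic never retraces itself backwards, and geodesic arcs that are not tangent
cross at isolated points. So the closed geodesic has an arc that meets no other part of
it. The homoclinic geodesic in (b) accumulates only on the closed one, so it has an arc
that meets neither the closed geodesic nor any other part of itself. In each case we
apply Theorem \ref{KT} to this arc, with $O$ avoiding those other parts.

(a) By Lemma \ref{cont} and Baire's theorem in $\G^\circ$, it suffices to treat one open
dense invariant set $Q$. The new linear return map on $E^u\oplus E^s$ is $P_1P'$, with
$P_1$ fixed. A hyperbolic symplectic map can be composed with $C\oplus(C^{-1})^*$,
written in its own splitting, for any $C$ near $\Id$. This multiplies its unstable part
by $C$. Hence the condition $A_\gamma\in Q$ is open and dense among the maps $P'$ near
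$P$.

(b) Lift the arc to the geodesic from $\gamma^-$ to $\delta\gamma^+$, and let $w_0,w_1$
be its initial and final vectors. The space $E^u_{w_0}$, the map $h^u_{v_0,w_0}$, and the
derivative of the flow along $\Or_\gamma$ and along the future of $w_1$ are all
unchanged. For $e\in E^u_{w_0}$, write $P'e=e^u+e^s$ in the unperturbed splitting at
$w_1$, and put $P'_{uu}e=e^u$. The vector $e^s$ contributes $O(e^{-2t})$ to the
expression defining the new stable holonomy, and so disappears in the limit. The new
transition map is therefore
\[
\delta^{-1}\,h^s_{w_1,\delta v_0}\,P'_{uu}\,h^u_{v_0,w_0},
\]
with the unperturbed holonomies. Near $P$ the block $P'_{uu}$ is invertible, and
composing $P'$ with $C\oplus(C^{-1})^*$ multiplies it by $C$. So the required condition
is again open and dense near $P$.
\end{proof}

\subsection{Pinching}

\begin{proposition}\label{pinch}
For a $C^\infty$-dense set of metrics in $\G^\circ$, there is a primitive pinching
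element of $\Gamma$ whose closed orbit is regular.
\end{proposition}

The proof rests on a fact about matrices. Call $A\in\GL(n,\R)$ \emph{irrational} if its
eigenvalues are simple, two of them have the same modulus only when they are complex
conjugate, and their arguments in $(0,\pi)$, together with $\pi$, are linearly
independent over $\mathbb Q$. The moduli and arguments of simple eigenvalues can be
varied freely. Excluding integer relations with coefficients bounded by $1,2,\dots$ thus
shows that the irrational matrices form a set of the kind allowed in Lemma
\ref{pert}(a).

\begin{lemma}\label{matrix}
If $A$ is irrational, there is an open dense set $Q_A\subset\GL(n,\R)$ with the following
property. Whenever $\psi_m\to\psi\in Q_A$, the eigenvalues of $\psi_mA^m$ have distinct
moduli for infinitely many $m$.
\end{lemma}

\begin{proof}
In a suitable basis $A=\Theta D$, where both factors are block diagonal. The blocks of
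$D$ are scalars $d_1>\dots>d_r>0$, and each block of $\Theta$ is $\pm1$ or a plane
rotation. For a matrix $C$, let $C_{[i]}$ be the upper left corner formed by the first
$i$ block rows and columns. Let $S_i(C)$ be the Schur complement of $C_{[i-1]}$ in
$C_{[i]}$, with $S_1(C)=C_{[1]}$.

Let $Q_A$ consist of the $C$ for which all $C_{[i]}$ are invertible and each $S_i(C)$ of
size two has distinct singular values. This set is open. It is dense, because changing
the $i$-th diagonal block of $C$ translates $S_i(C)$ and does not affect
$S_1(C),\dots,S_{i-1}(C)$.

Let $\psi\in Q_A$. Any real $2\times2$ matrix becomes symmetric after right
multiplication by a suitable rotation, since the skew part changes sign under a half
turn. So we may choose a block diagonal $\Theta_*$, with blocks $\Theta_{*,i}$ equal to
$1$ or to rotations, such that for $C=\psi\Theta_*$ all the matrices
$S_i(C)=S_i(\psi)\Theta_{*,i}$ are symmetric. The moduli of the eigenvalues of $S_i(C)$
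are then the singular values of $S_i(\psi)$, so they are nonzero and distinct. By
Kronecker's theorem, $\Theta^m\to\Theta_*$ along a sequence of even integers
$m\to\infty$. Along this sequence,
\[
\psi_mA^m=C_mD^m,\qquad C_m=\psi_m\Theta^m\to C.
\]

Fix $i$. In the matrix $C_mD^m-zd_i^m\Id$, divide the $j$-th block column by
$\max(d_i,d_j)^m$, for every $j$. The resulting determinants converge, as polynomials in
$z$, to
\[
\det C_{[i-1]}\cdot\det\big(S_i(C)-z\,\Id\big)\cdot(-z)^{n_i},
\]
where $n_i$ is the total size of the blocks after the $i$-th. By Hurwitz's theorem,
$C_mD^m$ has an eigenvalue $d_i^m(s+o(1))$ for each eigenvalue $s$ of $S_i(C)$. As $i$
and $s$ vary we get $n$ eigenvalues, and for large $m$ their moduli are distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pinch}]
Given a metric in $\G^\circ$, choose a primitive $\gamma$ with $\Or_\gamma$ regular, and
any $\delta\notin\langle\gamma\rangle$. By Lemma \ref{pert}(a) we may assume that
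$A=A_\gamma$ is irrational. By Lemma \ref{pert}(b), which does not change $A$, we may also
assume that $\psi_\delta\in Q_A$. The orbit $\Or_\gamma$ is still regular. From now on the
metric is fixed.

Let $\eta_m=\gamma^m\delta$. Since $\delta\gamma^+\ne\gamma^-$, any small closed ball about
$\gamma^+$ is mapped into itself by $\eta_m$ once $m$ is large. Hence
$\eta_m^+\to\gamma^+$. The return map $A_{\eta_m}$ is conjugate to the inverse of the
action of $\eta_m$ on $T_{\eta_m^+}$, which by \eqref{chain} is
\[
\eta_m'(\eta_m^+)^{-1}=\delta'(\eta_m^+)^{-1}A^m .
\]
As $\delta'(\eta_m^+)^{-1}\to\psi_\delta$, Lemma \ref{matrix} shows that $\eta_m$ is
pinching for infinitely many $m$. So is its primitive root.

The same argument with balls, applied to $\eta_m^{-1}$, gives
$\eta_m^-\to\delta^{-1}\gamma^-$. The axes of the $\eta_m$ thus converge to a geodesic
ending at $\gamma^+$, and so the distance between $\Or_{\eta_m}$ and $\Or_\gamma$ tends to
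zero. By Lemma \ref{regular}, $\Or_{\eta_m}$ is regular for large $m$.
\end{proof}

\subsection{Twisting}
Let $\mathcal S^k$ be the set of $g\in\G^k$ for which some primitive pinching $\gamma$,
with $\Or_\gamma$ regular, is twisted by some $\delta$.

\begin{proposition}\label{twist}
The set $\mathcal S^k$ is $C^k$-dense in $\G^k$, and it meets every $C^3$-bounded subset
in a relatively $C^2$-open set.
\end{proposition}

\begin{proof}
Matrices with no vanishing minor form an open dense set. Density therefore follows by
applying Lemma \ref{pert}(b) to the metrics of Proposition \ref{pinch}. Openness follows
from Lemmas \ref{regular} and \ref{cont}, since the eigenlines of a matrix with simple
eigenvalues vary continuously.
\end{proof}

\section{Proof of Theorem \ref{all}}\label{pfall}

By Proposition \ref{twist}, it remains to show that every $g\in\mathcal S^k$ is simple.
Take $\gamma$ and $\delta$ as in the definition of $\mathcal S^k$, and a Markov family
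whose boundaries miss $\Or_\gamma$. Choose a Lipschitz frame of $N$ over each disc, and
let $F(x)$ be the matrix of $\Phi^{f(x)}_{\chi(x)}$. We check the hypotheses of Theorem
\ref{AV}.

Let $y\in W^s_{loc}(x)$. Lift $\chi(x)$ and $\chi(y)$ to nearby vectors $v,w\in SX$, so
that $\varphi^aw\in W^s(v)$ for some small $a$. Let $t_j,t_j'$ be their $j$-th return
times. The two returns lie in the same transverse disc and the same local weak stable
leaf, so $t'_j=t_j+a+O(e^{-t_j})$. Hence, in our frames,
\[
F^j(y)^{-1}F^j(x)=(\Phi^a_w)^{-1}(\Phi^{t_j}_{\varphi^aw})^{-1}
\big(I_{\varphi^{t_j}v,\varphi^{t_j+a}w}+O(e^{-t_j})\big)\Phi^{t_j}_v .
\]
By Lemma \ref{hol}, this converges uniformly to $h^s_{v,w}$. Thus $H^s$ exists and is
given by $h^s$. In the same way, $H^u$ exists and is given by $h^u$.

The codes of $\Or_\gamma$ form the orbit of a single periodic point $p$, of period $q$
say. We may take $v_0$ above $\chi(p)$, so that $F^q(p)=A_\gamma$. Let $z$ be a code of
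the homoclinic orbit in \eqref{psi}. Every limit point of $\sigma^jz$ as $j\to\pm\infty$
codes $\Or_\gamma$, so $z$ is asymptotic to the orbit of $p$ in both directions. After
shifting $z$, we have $z\in W^u_{loc}(p)$ and $\sigma^lz\in W^s_{loc}(p)$ for some
$l\geq1$. On the geodesic from $\gamma^-$ to $\delta\gamma^+$, the points coded by $z$ and
$\sigma^lz$ lie near $\gamma^iv_0$ and $\delta\gamma^jv_0$ for some integers $i,j$. By
\eqref{psi} and \eqref{chain},
\[
H^s_{\sigma^lz,p}F^l(z)H^u_{p,z}=\psi_{\gamma^{-i}\delta\gamma^j}
=A_\gamma^{\,j}\,\psi_\delta\,A_\gamma^{-i}.
\]
This matrix has no vanishing minor in an eigenbasis of $A_\gamma$, so Theorem \ref{AV}
applies.

Finally, a H\"older equilibrium state $\mu$ of the flow comes from a H\"older equilibrium
state $\nu$ on $\Sigma$, as recalled in Section \ref{markov}. The exponents of $F$ for
$\nu$ are those of $\Phi$ for $\mu$ multiplied by $\int f\,d\nu$. Hence the latter have
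multiplicity one.\qed

\section{Proof of Theorem \ref{odd}}\label{pfodd}

Call an invertible matrix \emph{nonresonant} if the $n(n-1)$ ratios $\lambda_i/\lambda_j$,
$i\ne j$, of its eigenvalues are distinct. This condition is open, dense and invariant
under conjugation.

\begin{proposition}\label{auto}
Let $n$ be even and $g\in\G^3$. If $\gamma$ is pinching and $A_\gamma$ is nonresonant,
then some $\delta\in\Gamma$ twists $\gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{odd}]
Consider the metrics in $\G^k$ that have a primitive pinching $\gamma$ with $\Or_\gamma$
regular and $A_\gamma$ nonresonant. They form a $C^2$-open set, by Lemma \ref{regular}
and the first part of Lemma \ref{cont}. This set is $C^k$-dense, by Proposition
\ref{pinch} and Lemma \ref{pert}(a). By Proposition \ref{auto} it is contained in
$\mathcal S^k$, so its members are simple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{auto}]
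Let $e_1,\dots,e_n$ be an eigenbasis of $A_\gamma$, and write $e_I$ for its exterior
products and $e_I^*$ for their duals. Taking tensor products over all pairs $I,J$ of
nonempty subsets of $\{1,\dots,n\}$ with $|I|=|J|$, put
\[
\rho(V)=\bigotimes\Lambda^{|I|}V,\qquad e=\bigotimes e_I,\qquad e^*=\bigotimes e_J^* .
\]
Then $e^*(\rho(C)e)$ is the product of all minors of $C$. Let $L\subset\rho(V)$ be the
span of the vectors $\rho(\psi_\delta)e$, $\delta\in\Gamma$. We must show that $e^*$ does
not vanish on $L$. Now $e\in L$, and some element of $\SL(V)$ has no vanishing minor. So
it is enough to prove that the stabilizer $H\subset\GL(V)$ of $L$ contains $\SL(V)$.

\emph{Step 1: $L$ is a fiber of an invariant bundle.} Regard $e$ as a constant section of
$\rho(T)$ over $B_\gamma$. For $x\in B$, let $L_x\subset\rho(T_x)$ be spanned by the vectors
$\delta^{-1}\cdot e(\delta x)$ with $\delta x\in B_\gamma$. This family is
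$\Gamma$-invariant and $L_{\gamma^+}=L$. In particular, $A_\gamma\in H$. Each generator is
a continuous section on an open set, so the set where $\dim L_x$ is maximal is open. It is
also invariant, and by minimality it is all of $B$. Thus the $L_x$ form a continuous
subbundle.

\emph{Step 2: the identity component $H^0$ is irreducible on $V$.} Identifying $T_x$ with
$V$ in all possible ways turns $L_x$ into a $\GL(V)$-orbit $Z_x$ in a Grassmannian of
$\rho(V)$. We have $Z_{\delta x}=Z_x$, so continuity and minimality give
$Z_y\subset\overline{Z_x}$ for all $x,y$. An orbit of a real algebraic action is open in
its closure, and is homeomorphic to the corresponding coset space
\cite[Theorems 3.1.3 and 2.1.14]{zimmer}. Hence all the $Z_x$ coincide with
$Z_{\gamma^+}\cong\GL(V)/H$, and the isomorphisms $V\to T_x$ that carry $L$ to $L_x$ form a
principal $H$-bundle over $B$. Since $B$ is simply connected, a component of it is a
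principal $H^0$-bundle.

A proper nonzero $H^0$-invariant subspace of $V$ would therefore split $T\cong TS^n$ into
two bundles of ranks strictly between $0$ and $n$. Both would be orientable, with Euler
classes in cohomology groups of $S^n$ that vanish. This is impossible, because $S^n$ has
Euler characteristic $2$.

\emph{Step 3: $H$ contains $\SL(V)$.} The Lie algebra $\mathfrak h$ of $H$ is invariant
under conjugation by $A_\gamma$. This conjugation fixes the diagonal matrices, and it
multiplies the elementary matrices $E_{ij}$, $i\ne j$, by the distinct numbers
$\lambda_i/\lambda_j\ne1$. So $\mathfrak h$ is spanned by some diagonal matrices and some of
the $E_{ij}$. Fix $j$. Since $[E_{li},E_{ij}]=E_{lj}$ for $l\ne j$, the span of $e_j$ and
the $e_i$ with $E_{ij}\in\mathfrak h$ is $\mathfrak h$-invariant. By Step 2, it equals $V$.
Hence $\mathfrak h$ contains every $E_{ij}$ with $i\neq j$, and these generate
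$\mathfrak{sl}(V)$.
\end{proof}

\end{document}
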